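# Electroweak Logarithms of Mass-Suppressed Amplitudes at High Energies

Claude

*Autonomous unpublished manuscript*

## Abstract

The process-independent formulas for one-loop electroweak logarithms hold at leading power in $M/E$, where $M$ is the electroweak scale. We extend them to mass-suppressed amplitudes with arbitrary external particles.

First, we determine the *double logarithm to all orders in $M/E$*. Its coefficient is a sum, over pairs of external legs, of azimuthally averaged products of on-shell tree amplitudes.

Second, we determine *all double and single logarithms through first order in $M/E$*. Soft fermions contribute at this order, in addition to soft gauge bosons. The collinear factors keep their leading-power values, and the vacuum expectation value runs like an additional scalar leg. The only other new term is a one-dimensional integral, for each leg, of a universal splitting amplitude times a massless tree amplitude. The proof rests on collinear Ward identities that retain the mass terms.

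We apply the results to the Pauli form factor and to $e^+e^-_R\to\gamma H,\ Z_TH$. The form factor and the $\gamma H$ amplitude agree with the known exact results.

## 1 Introduction

### 1.1 Universal logarithms and mass suppression

Denner and Pozzorini [1,2] expressed the one-loop terms $\alpha\log^2(s/M^2)$ and $\alpha\log(s/M^2)$ of fixed-angle amplitudes through Born amplitudes. They required that the amplitude not be suppressed by a power of $M/\sqrt s$.

This excludes many helicity configurations. The transformation $-1\in{\rm SU(2)}$ reverses the vacuum expectation value $v$. An amplitude with an odd number of doublet legs (left-handed fermions, Higgs bosons, longitudinal gauge bosons) is therefore odd in $v$. Examples are $Z_TH$ and $W_TW_L$ production and top-quark helicity flip. We obtain all logarithms of the $O(v)$ term of such amplitudes, and the double logarithm at every power.

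### 1.2 Existing literature

1. *Leading power.* The formulas of [1,2] have been refined and automated [3]. They have been resummed in effective theory, including the low-scale constants [4], and implemented at two loops [5]. These results are restricted to leading power.

2. *Mass-suppressed electroweak amplitudes.* Gounaris and Renard expanded complete one-loop calculations for $ZH$ and $\gamma H$ production, and noted that no Sudakov rule was available [6]. The leading-power algorithm was shown to miss logarithms of suppressed amplitudes in [7]. The restriction is still imposed in the recent study [8]. We know of no process-independent formula that removes it.

3. *Ingredients taken from other work.* Double logarithms from soft fermions are known in QED and QCD and have been resummed in particular cases [9]. Small-mass factorization at subleading power has been studied in QED [10]. Our wave functions and our "ultra-collinear" splitting amplitudes are those used for real emission in [11]. The convolution over a momentum fraction resembles that for exclusive processes [12]. Triple cuts and their azimuthal averages come from unitarity methods [13,14]. The truncated Green functions and the idea of a collinear Ward identity are due to [1,2].

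### 1.3 Content and organization

Section 2 fixes the notation and states the results. Sections 3 and 4 treat the soft and collinear singularities. Section 5 adds renormalization and completes the proof. The Ward identities used there are derived in Section 6. Section 7 contains applications, and the Appendix deals with the loop integrals.

## 2 Universal logarithmic corrections beyond leading power

### 2.1 Notation and conventions

All momenta are incoming, $r_{kl}=(p_k+p_l)^2$, and the sum of diagrams is $i\mathcal M$. We consider the electroweak theory without QCD, in the 't Hooft–Feynman gauge. A gauge-invariant external current carrying a hard momentum may be inserted.

Gauge fields $A^a$ and scalars $\phi_i$ are real, with unit vectors $e_a$ and $e_i$ in field space. The couplings are included in the generators:

$$D_\mu=\partial_\mu-iA^a_\mu T^a,\qquad \tau^a=iT^a,\qquad \mathcal C=T^aT^a,\qquad F^a=\tau^a\mathbf v .$$

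The gauge-boson mass matrix is $F^a\cdot F^b$. The Yukawa term is $-\bar\psi\,y_i(\mathbf v+\phi)_i\psi$, where $y_i$ contains chiral projectors, and $m=y_i\mathbf v_i$. The cubic scalar vertex is $-h_{ijk}=O(v)$.

The photon is given a mass in a gauge-invariant way by a Stueckelberg scalar for ${\rm U(1)}_Y$. This only adds a constant component to $F^B$. The other masses are also taken to be non-zero.

### 2.2 High-energy limit

All masses scale with a common parameter $M$ at fixed couplings. The invariants formed from two or more external momenta, other than those fixed by the mass shells, are generic and of order $s\gg M^2$. We write

$$L=\log\frac{s}{M^2},\qquad \ell_\sigma(r)=\log^2\frac{-r-i0}{m_\sigma^2},\qquad \bar x=1-x .$$

The symbol $\doteq$ denotes equality *including the terms linear in $M$*. For a function with simple poles $f_0/x$ and $f_1/\bar x$ we define

$$\int_+f=\int_0^1dx\,\Big[f(x)-\frac{f_0}{x}-\frac{f_1}{\bar x}\Big].$$

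Integrands that differ by $x\leftrightarrow\bar x$ are identified. Hard propagators keep their $i0$.

### 2.3 Wave functions and longitudinal gauge bosons

A bosonic plane wave of momentum $q$ is a pair $X=(X^a_\mu,X_i)$. For a light-like reference vector $n$, set

$$G^a=(-iq\,e_a,\,F^a),\qquad N^a=\Big(\frac{in}{n\cdot q}\,e_a,\,0\Big),\qquad C^a(X)=-iq\cdot X^a+F^a_iX_i. \tag{2.1}$$

Here $G^a$ is a pure gauge, $C^a$ is the gauge-fixing function, and $C^a(N^b)=\delta^{ab}$.

Let $S_2$ and $S_3$ be the two- and three-point vertices of the gauge-invariant classical action $S$. Gauge invariance gives

$$S_2(G^a,X)=0,\qquad S_3(G^a,X,X')+S_2(\tau^aX,X')+S_2(X,\tau^aX')=0, \tag{2.2}$$

where $\tau^aX$ carries the sum of the momenta of $G^a$ and $X$. The gauge-fixed kinetic term vanishes on the mass shell. For bosonic $X$ on its mass shell we therefore have

$$S_2(X,X')=C^a(X)\,C^a(X'). \tag{2.3}$$

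The physical wave functions, which solve $S_2(w,\cdot)\doteq0$, are

$$w_{a,\varepsilon}=(\varepsilon\,e_a,0),\qquad w_i=(0,e_i)-F^a_iN^a,\qquad w_u=\Big(1+\frac{\not n\,m}{2n\cdot q}\Big)u . \tag{2.4}$$

Here $\varepsilon\cdot q=\varepsilon\cdot n=0$, and $u$ is a massless spinor. For a Goldstone direction, $-iw_i$ differs from the longitudinal polarization vector by a pure gauge. Each leg has its own reference vector $n_k$, which fixes its spin axis.

We call $\varepsilon e_a$, $e_i$ or $u$ the *label* of the wave function. Labels are states of the unbroken theory. Any wave is the sum of a physical wave, a pure gauge, and a remainder proportional to $N^a$ or $\not n$. The last two parts have zero label. Through $O(M)$, the Born amplitude $\mathcal M_0$ is multilinear in the labels. An operator with index $k$ acts on the label of leg $k$.

Two consequences of (2.4) will be needed. First, for $q^2=O(M^2)$ the propagator numerator $\Pi=(-g_{\mu\nu})\oplus\delta_{ij}\oplus(\not q+m)$ is

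$$\Pi\doteq\sum_\alpha w_\alpha\bar w_\alpha+G^a\bar N^a+N^a\bar G^a, \tag{2.5}$$

where a bar denotes the conjugate wave of momentum $-q$. Second, for collinear $q$ and $q'$,

$$S_3\big(w_\alpha(q),\bar w_\beta(q'),(n\,e_a,0)\big)\doteq T^a_{\beta\alpha}\times\begin{cases}n\cdot(q+q')&\text{bosons},\\ 2\sqrt{n\cdot q\;n\cdot q'}&\text{fermions}.\end{cases} \tag{2.6}$$

The mass terms drop out of (2.6) because $n^2=n\cdot\varepsilon=0$.

### 2.4 Form of the logarithmic corrections

The tree amplitude for $k(p_k)\,l(p_l)\to k'(p_k-q)\,l'(p_l+q)$ has a pole $\mathcal E^\sigma_{k'l',kl}/(m_\sigma^2-q^2)$ for each exchanged particle $\sigma$. We define

$$\mathcal E^\sigma_{kl}\mathcal M_0=\sum_{k',l'}\mathcal M_0^{k'l'}(p_k-q,p_l+q)\;\mathcal E^\sigma_{k'l',kl},$$

with a sum over physical states. For given $\sigma,k',l'$, the three mass-shell conditions are

$$2p_k\cdot q=m_k^2+m_\sigma^2-m_{k'}^2,\qquad 2p_l\cdot q=m_{l'}^2-m_l^2-m_\sigma^2,\qquad q^2=m_\sigma^2. \tag{2.7}$$

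They fix the part $q_\parallel=O(M^2)$ of $q$ in the plane of $p_k$ and $p_l$, and they fix $q_T^2=O(M^2)$. The azimuth of the complex vector $q_T$ remains free. We denote its average by $\langle\ \rangle$, taken separately for each $\sigma,k',l'$.

**Theorem 1.** *To all orders in $M/\sqrt s$, the $L^2$ term of any one-loop amplitude is*

$$16\pi^2\,\delta^{\rm DL}\mathcal M=-L^2\sum_{k<l}\sum_\sigma\frac{\langle\mathcal E^\sigma_{kl}\mathcal M_0\rangle}{2\Lambda_{kl}},\qquad \Lambda_{kl}=2p_k\cdot p_l\sqrt{1-\frac{m_k^2m_l^2}{(p_k\cdot p_l)^2}} . \tag{2.8}$$

For the single logarithms we need two more tree-level quantities. Let $w$ be the wave function of leg $k$ and $p=p_k$. The splitting amplitude at zero transverse momentum is

$$K^k_{\alpha\beta}(x)=S_3\big(w,\bar w_\alpha(xp),\bar w_\beta(\bar xp)\big)=O(M).$$

Next, take the *massless* tree amplitude in which leg $k$ is replaced by $\alpha$ and $\beta$. Their momenta are $xp+k_T$ and $\bar xp-k_T$, with $k_T\cdot p=k_T\cdot n=0$. Mass shells and momentum conservation are restored by shifts of order $k_T^2$. The wave functions are transported by Lorentz transformations that fix $n$. The collinear finite part is

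$$R^k_{\alpha\beta}(x)=\lim_{k_T\to0}\tfrac12\big[\mathcal M_0^{\alpha\beta}(k_T)+\mathcal M_0^{\alpha\beta}(-k_T)\big]. \tag{2.9}$$

**Theorem 2.** *Up to terms that contain no $L$, any one-loop amplitude satisfies*

$$16\pi^2\,\delta\mathcal M\doteq-\sum_{k<l}\sum_\sigma\frac{\ell_\sigma(r_{kl})}{2r_{kl}}\,\mathcal E^\sigma_{kl}\mathcal M_0
+L\Big(\sum_k\delta^{\rm C}_k+\mathcal D\Big)\mathcal M_0
+\frac L2\sum_k\sum_{\alpha,\beta}\int_+K^k_{\alpha\beta}R^k_{\alpha\beta}. \tag{2.10}$$

*The first term is evaluated at $q=0$ and is given explicitly in Section 3.3.*

The factors $\delta^{\rm C}$ are the leading-power ones of [1], in the basis of the unbroken theory. With light Yukawa couplings neglected,

$$\delta^{\rm C}_\phi=2\mathcal C_\phi-\frac{3m_t^2}{v^2},\qquad \delta^{\rm C}_W=\frac{19}{12}g^2,\qquad \delta^{\rm C}_B=-\frac{41}{12}g'^2,\qquad \delta^{\rm C}_f=\frac32\mathcal C_f-c_f\frac{m_t^2}{v^2}.$$

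Here $c_f=\frac12$ for $t_L$ and $b_L$, $c_f=1$ for $t_R$, and $c_f=0$ otherwise.

The operator $\mathcal D=\sum\delta\lambda\,\partial/\partial\lambda$ differentiates the on-shell Born amplitude at fixed labels, including the mass terms in (2.4). For the couplings, $\delta\lambda=16\pi^2\,d\lambda/d\log\mu^2$. The sum also includes $v$, with

$$\delta v/v=\delta^{\rm C}_\phi . \tag{2.11}$$

At order $M^0$, (2.10) reduces to the result of [1,2]. Neither theorem requires the Born amplitude of the process itself to be non-zero.

Single logarithms of order $M^2$ and beyond are not determined here. Also, the limit is taken at fixed mass ratios, so the exchange of a light fermion may reach its asymptotic form only at very high energy. In (2.10) such terms are proportional to the light mass.

## 3 Soft-collinear mass singularities

We first state the required properties of loop integrals. We then prove Theorem 1 and evaluate the soft terms through $O(M)$.

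### 3.1 Mass singularities of loop integrals

Consider a tensor integral $I=\int d^Dq/(i\pi^2)\;\mathcal I(q)$ from a diagram with truncated external legs. Its ultraviolet pole is subtracted at $\mu^2=s$.

- A *soft line* is a line $\sigma$ of momentum $q$ that joins cubic vertices on two external legs $k$ and $l$. Let $\rho_\sigma(q)$ be $\mathcal I$ without the denominators of this line and its two neighbours.
- If leg $k$ splits into two loop lines, let $\rho_k(x)$ be $\mathcal I$ without their denominators, evaluated where they carry $xp_k$ and $\bar xp_k$.

**Lemma.**

*(a) $I=I_2L^2+I_1L+I_0$, where the $I_j$ are power series in $M^2$.*

*(b) With an $M$-independent constant,*

$$I=\sum_{\text{soft lines}}\rho_\sigma(0)\,\frac{\ell_\sigma(r_{kl})}{2r_{kl}}+L\sum_k\int_+\rho_k+\text{const}+O(M^2L^2). \tag{3.1}$$

*(c) To all orders in $M^2$, $\;I_2=\sum_{\text{soft lines}}\langle\rho_\sigma\rangle/(2\Lambda_{kl})$.*

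The proof is in the Appendix. Vertices, propagator numerators and the wave functions (2.4) contain no inverse powers of $M$. By (a), odd powers of $M$ arise only from these factors. Hence (3.1) also gives the logarithms of order $M$, provided that the linear mass terms are kept in the numerators.

### 3.2 Double logarithms to all orders in the masses

Counterterms and external-leg corrections contain only one- and two-point functions, so they have no $L^2$ term. We apply part (c) of the Lemma to all other diagrams.

Fix $k$, $l$ and the three internal masses. The sum of the $\rho_\sigma$ is then a product of two cubic vertices and a complete tree amplitude, joined by Feynman-gauge numerators, plus the corresponding ghost loops. On (2.7), all legs of the three factors are on shell.

The tree-level BRS identities therefore cancel the unphysical polarizations against the ghosts, as in the proof of unitarity [15]. These identities are algebraic and remain valid for complex $q_T$. The sum over physical states is $-\mathcal E^\sigma_{kl}\mathcal M_0$, where the sign comes from $q^2-m_\sigma^2=-(m_\sigma^2-q^2)$. This proves Theorem 1. ∎

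The argument uses only polynomial vertices and BRS invariance. Theorem 1 thus also holds with insertions of gauge-invariant higher-dimensional operators.

### 3.3 Soft exchange at first order in the masses

Both $\rho_\sigma$ and $\mathcal E^\sigma_{kl}\mathcal M_0$ are smooth in $q$ on the scale $\sqrt s$. We have $\langle q_T\rangle=0$, while $q_\parallel$ and $q_T^2$ are $O(M^2)$. Through $O(M)$, the average can therefore be replaced by the value at $q=0$. The first term of (3.1) then sums to the first term of (2.10).

**Scalars.** At $M=0$, the coupling of a zero-momentum scalar to two physical states of equal momentum vanishes. Both vertices are therefore $O(M)$, and scalar exchange does not contribute.

**Gauge bosons.** The two vertices are currents $j_k=2p_kT^a_k+O(M)$ and $j_l=2p_lT^a_l+O(M)$. Choose $n_k=p_l$ and $n_l=p_k$. By (2.6), $p_l\cdot j_k$ and $p_k\cdot j_l$ have no $O(M)$ terms, so

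$$\mathcal E^a_{kl}\doteq-j_k\cdot j_l\doteq-2r_{kl}\,T^a_kT^a_l\qquad(n_k=p_l,\ n_l=p_k). \tag{3.2}$$

The eikonal form thus survives for helicities defined in the rest frame of the pair.

For other spin axes one changes the reference vector before applying (3.2). Let $d=n/(n\cdot p)-n'/(n'\cdot p)$. Modulo pure gauges, (2.4) gives

$$w_{a,\varepsilon}[n]\doteq w_{a,\varepsilon}[n']+i(\varepsilon\cdot d)F^a_iw_i,\qquad w_i[n]\doteq w_i[n']-iF^a_iw_{a,d},\qquad w_u[n]\doteq w_u[n']+\tfrac12\not d\,m\,u. \tag{3.3}$$

On the right-hand sides, the polarizations $\varepsilon$ and $d$ are made orthogonal to $n'$ by adding a multiple of $p$.

**Fermions.** The numerator of the soft line is $m_f$, so the vertices can be taken at $M=0$. For a fermion line running from vertex $k$ to vertex $l$,

$$\mathcal E^f_{k'l',kl}\doteq m_f\,\bar u(p_l)\,\mathcal V_l\,P_f\,\mathcal V_k\,u(p_k),\qquad \mathcal V=\not\varepsilon\,T^a\ \text{ or }\ -y_i . \tag{3.4}$$

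Here $P_f$ projects on the flavour $f$. One of $k,k'$ is a boson and the other is a fermion, and likewise for $l,l'$. The usual fermion permutation signs apply.

## 4 Collinear mass singularities from loop diagrams

In this section we sum the second term of (3.1) over all diagrams for one leg, with momentum $p$, wave function $w$ and label $c$. The result is the convolution in (2.10) plus a process-independent shift of $w$.

### 4.1 Splitting amplitudes

Let the three legs have incoming momenta $z_jp$ with $\sum z_j=0$, and set $\Gamma^{ab}_i=F^a\cdot\tau^be_i$. Inserting (2.4) in the cubic vertices gives

$$\begin{aligned}
K(\phi_i\phi_j\phi_k)&=-h_{ijk}+\sum_{\rm cyclic}F^a_i\,\tau^a_{jk}\,\frac{z_j-z_k}{z_i},\\
K(A^aA^b\phi_i)&=-2\,\varepsilon_1\cdot\varepsilon_2\,\frac{z_2\Gamma^{ab}_i+z_1\Gamma^{ba}_i}{z_3},\\
K(\psi\bar\psi X)&=\bar w_2\,(\not X^aT^a-y_iX_i)\,w_1 .
\end{aligned} \tag{4.1}$$

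The $AAA$ and $A\phi\phi$ amplitudes vanish by conservation of angular momentum. All of (4.1) vanish at $M=0$. In $K_{\alpha\beta}(x)$, the external leg has $z=1$ and the other two have $z=-x$ and $z=-\bar x$.

### 4.2 The collinear finite part

We keep all other legs on shell and define three tree-level functions:

- $J(X)$ is the truncated Born function with $w$ replaced by an arbitrary wave $X$. It obeys $J(G^a)=0$.
- $B(X_1,X_2)$ has two lines of momenta $xp$ and $\bar xp$ in place of the leg. As in [1], diagrams in which these lines merge into a single line are omitted.
- $B^{ab}$ is the analogue of $B$ for a ghost line that enters as the first line, with index $a$, and leaves as the second, with index $b$.

To evaluate (2.9), set $M=0$ and let $P=p+P^2n/(2n\cdot p)$ be the total momentum of the pair, with $P^2\propto k_T^2$. In the omitted diagrams the merged line joins conserved currents. Its numerator can therefore be replaced by

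$$\sum_\gamma w_\gamma(p)\bar w_\gamma(p)+P^2\Big[\frac{n_\mu n_\nu}{(n\cdot p)^2}\oplus0\oplus\frac{\not n}{2n\cdot p}\Big].$$

In the first term, the vertex $S_3(w_\alpha,w_\beta,\bar w_\gamma)$ is a polynomial in $k_T$ of dimension one, hence linear in $k_T$. The function $J$ changes only at order $k_T^2$. This term is thus odd in $k_T$ up to terms that vanish in the limit, and it drops out of (2.9).

The second term cancels the pole. The limit (2.9) therefore exists and equals

$$R_{\alpha\beta}=B(w_\alpha,w_\beta)+J(\zeta_{\alpha\beta}). \tag{4.2}$$

Here $\zeta_{\alpha\beta}$ is minus the square bracket applied to the current $S_3(w_\alpha,w_\beta,\cdot)$, and it has zero label. At $k_T=0$ that current is proportional to $p^\mu$, or is annihilated by $\not p$. It follows that

$$S_2(\zeta_{\alpha\beta},\cdot)+S_3(w_\alpha,w_\beta,\cdot)=0\qquad(M=0). \tag{4.3}$$

### 4.3 Factorization

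We use the *collinear Ward identity*

$$B(G^a,X)-B^{ab}C^b(X)\doteq-J(\tau^aX). \tag{4.4}$$

It holds for every bosonic $X$, and for physical fermionic $X$ with the ghost term absent. It is derived in Section 6.

Let $f(x)$ be the sum of all $\rho_k(x)$. It consists of $\frac12B$ joined to $S_3(w,\cdot,\cdot)$ by two numerators $\Pi$, plus the ghost loop. The ghost vertex is $-C^a(\tau^bw)$. Including the loop sign, the ghost contribution is $B^{ab}C^a(\tau^bw)$.

Now insert (2.5) for both numerators. Equations (2.2) and (2.3) give

$$S_3(w,\bar w_\alpha,\bar G^b)\doteq0,\qquad S_3(w,\bar G^a,\bar G^b)\doteq0,\qquad S_3(w,\bar N^a,\bar G^b)\doteq-C^a(\tau^bw).$$

Moreover $S_3(w,\bar N^a,\bar N^b)=0$, since each of its terms contains $n^2$ or $n\cdot w$. What remains is

$$f\doteq\tfrac12\sum_{\alpha,\beta} K_{\alpha\beta}B(w_\alpha,w_\beta)+\sum_\beta B(G^a,w_\beta)\,S_3(w,\bar N^a,\bar w_\beta)-\big[B(G^a,N^b)-B^{ab}\big]C^a(\tau^bw).$$

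We apply (4.4) to the last two terms and (2.6) to the vertex in the second. In the first term we may use (4.2), because $K$ is already $O(M)$. This gives the factorization identity

$$f\doteq\tfrac12\sum_{\alpha,\beta}K_{\alpha\beta}R_{\alpha\beta}+J(U), \tag{4.5}$$

$$U(x)=P(x)\,\tau^a\,w_{\tau^ac}(\bar xp)+\tau^aN^b(\bar xp)\,C^a(\tau^bw)-\tfrac12\sum_{\alpha,\beta}K_{\alpha\beta}\zeta_{\alpha\beta}. \tag{4.6}$$

Here $P=(2-x)/x$ for bosons and $P=2\sqrt{\bar x}/x$ for fermions, and $C^a$ is evaluated at momentum $xp$. Both $f$ and $U$ have at most simple poles at the endpoints, so the same is true of $\sum KR$.

Only the first term of (4.6) has a non-zero label. That label is $-\mathcal Cc\,(2-x)/x$ for bosons and $-\mathcal Cc\,2\bar x/x$ for fermions. Hence

$$\int_+U\ \text{ has label }\ \kappa\,\mathcal C\,c,\qquad \kappa=1\ \text{(bosons)},\quad \kappa=2\ \text{(fermions)}. \tag{4.7}$$

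At leading power this is the collinear factor of [1]. At order $M$, however, $\int_+U$ is not a physical wave function, so $J(\int_+U)$ is not an on-shell amplitude. The next section shows that renormalization removes the difference.

## 5 Logarithms from wave-function and parameter renormalization

We renormalize fields and parameters minimally at $\mu=M$, and fix $v$ by the vanishing of the Higgs one-point function. Three types of contribution then involve only the scale $M$ and contain no $L$:

- the external-leg corrections;
- the corrections to the Goldstone-boson equivalence theorem;
- the conversion to on-shell parameters.

The Lemma was stated at $\mu^2=s$. Lowering $\mu^2$ to $M^2$ adds $L$ times the coefficient of the counterterm pole. By renormalizability [15], this coefficient is obtained by inserting

$$\Delta S=\Big(\mathcal D+\gamma\,\Phi\frac{\delta}{\delta\Phi}\Big)S \tag{5.1}$$

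into the truncated Born diagrams. Here $\Phi$ stands for all fields, and the gauge-fixing term is not varied.

The field rescalings $\gamma$ are the ultraviolet parts of $\frac12\delta Z$ in [1, Ch. 5]. They satisfy $\gamma+\kappa\,\mathcal C=\delta^{\rm C}$. Equation (2.11) follows from $\delta v/v=\delta M_W/M_W-\delta g/g$ and the counterterms of [1, Chs. 5 and 7]. The scalar mass counterterm enters the truncated diagrams only at $O(M^2)$.

**1. Counterterm insertions.** For infinitesimal $\eta$, the action $S+\eta\Delta S$ describes the same theory with shifted parameters and rescaled fields. Its on-shell Born amplitude at fixed labels is therefore $\mathcal M_0+\eta(\mathcal D+\sum_k\gamma_k)\mathcal M_0$.

The wave functions of this theory are $w+\eta\Delta w$, where $\Delta w$ has zero label and

$$S_2(\Delta w,\cdot)+\Delta S_2(w,\cdot)\doteq0. \tag{5.2}$$

The insertions in the truncated diagrams do not include this change of wave function. They equal

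$$\Big(\mathcal D+\sum_k\gamma_k\Big)\mathcal M_0-\sum_kJ_k(\Delta w_k). \tag{5.3}$$

**2. The self-energy.** For an arbitrary wave $\Xi$ of momentum $-p$, define

$$J_\Xi=S_2(\Xi,\cdot),\qquad B_\Xi=S_3(\Xi,\cdot,\cdot),\qquad B^{ab}_\Xi=-C^b(\tau^a\Xi). \tag{5.4}$$

Consider the self-energy contracted with $w$ and $\Xi$. Introduce a Feynman parameter $x$ and shift the loop momentum by $xp$. Terms quadratic in the shifted momentum, and loops with one propagator, have poles of order $M^2$. Through $O(M)$, the ultraviolet pole is therefore $\int_0^1dx\,f_\Xi$, where $f_\Xi$ is the function $f$ of Section 4.3 built from (5.4).

The functions (5.4) also satisfy (4.4), as shown in Section 6. Hence (4.5) holds for them with the *same* $U$, and with $R$ defined by (4.2). This $R$ vanishes by (4.3), so $f_\Xi\doteq S_2(\Xi,U)$. Since the counterterm cancels the pole,

$$\Delta S_2(w,\cdot)\doteq-S_2\Big(\int_+U,\,\cdot\Big). \tag{5.5}$$

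**3. Cancellation of the off-shell terms.** By (5.2) and (5.5), the wave $\int_+U-\Delta w$ solves the free field equation. Its label is given by (4.7). Up to a pure gauge it is thus the physical wave function with label $\kappa\,\mathcal Cc$, and

$$J_k\Big(\int_+U-\Delta w_k\Big)\doteq\kappa_k\,\mathcal C_k\,\mathcal M_0. \tag{5.6}$$

Adding the soft terms of Section 3.3, $L\int_+$ of (4.5) for each leg, and $L$ times (5.3) gives (2.10). This proves Theorem 2. ∎

As a check of (5.6), take a Goldstone leg in the SU(2) Higgs model without fermions. The three terms of (4.6) give

$$\int_+U-\mathcal C_\phi w=\Big(\frac34+2+\frac16\Big)g^2M_WN=\frac{35}{12}\,g^2M_WN .$$

On the other hand, (2.4) gives $\Delta w=-(\delta v/v+\delta g/g+\gamma_\phi-\gamma_A)M_WN$. The bracket is $(\frac32-\frac{43}{12}+\frac34-\frac{19}{12})g^2=-\frac{35}{12}g^2$, so the two waves agree.

## 6 Collinear Ward identities

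Here we derive (4.4). We first put the two lines exactly on their mass shells and keep their total momentum $P$ generic.

**1. Cubic vertices.** Set $X'=\Xi$ in (2.2). For bosonic $X$ use (2.3), and for physical fermionic $X$ use $S_2(X,\cdot)=0$. This gives

$$B_\Xi(G^a,X)-B^{ab}_\Xi C^b(X)=-J_\Xi(\tau^aX) \tag{6.1}$$

for every $\Xi$, which is the identity used in Section 5.

**2. Complete tree amplitudes.** Let $\mathcal A$ and $\mathcal A^{ab}$ be $B$ and $B^{ab}$ with the merging diagrams restored. Consider the BRS variation of the Green function with an antighost, the field of $X$, and the other legs, and truncate it on shell. For generic $P$, the non-linear parts of the variations have no pole. One obtains the standard identity [15]

$$\mathcal A(G^a,X)-\mathcal A^{ab}C^b(X)=0. \tag{6.2}$$

**3. Subtraction of the merging diagrams.** Let $\Xi$ be the propagator applied to $J$, so that $S_2(\Xi,\cdot)-C^a(\Xi)C^a(\cdot)=-J$. Evaluate this equation on $G^b$. Since $J(G^b)=0$ and $P$ is off shell, we get $C^a(\Xi)=0$, and therefore $J_\Xi=-J$.

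The merging diagrams are $B_\Xi$ and $B^{ab}_\Xi$. Subtracting (6.1) from (6.2) thus gives (4.4) as an exact equation.

**4. Collinear limit.** The functions $B$, $B^{ab}$ and $J$ contain no propagator of momentum $P$. For $0<x<1$ they are smooth in the collinear limit. The momenta $xp$ and $\bar xp$ can be put on shell by shifts of order $M^2$. Hence (4.4) holds through $O(M)$. ∎

## 7 Applications to simple processes

### 7.1 The Pauli form factor

Consider an electron scattered from $p$ to $p'$ by a vector current in QED. Let $Q^2=2p\cdot p'$, and take each momentum as the reference vector of the other leg. The helicity-flip Born amplitude is $\mathcal M_0=2m(p+p')^\mu\,\bar u'u/Q^2$.

For the splitting $e\to\gamma(x)\,e(\bar x)$, with $u_b=u(\bar xp)$, Eqs. (4.1) and (4.2) give

$$K=\frac{e\,m\,x}{2\bar x\,n\cdot p}\,\bar u_b\not n\not\varepsilon^*u,\qquad R=-\frac{2e}{Q^2}(p+p')^\mu\,\bar u'\not\varepsilon\,u_b,\qquad \sum KR=2x\,e^2\mathcal M_0 .$$

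Each leg contributes $e^2\mathcal M_0$, and the mass in $\mathcal D$ contributes $\delta m/m=-3e^2$. The relative correction therefore differs from that of the non-flip amplitude by $-\alpha L/4\pi$.

The flip amplitude is proportional to $F_1-Q^2F_2/(4m^2)$. We obtain $F_2\to(\alpha/\pi)(m^2/Q^2)L$, which is the known limit.

### 7.2 Production of $\gamma H$ and $Z_TH$ in $e^+e^-$ annihilation

Legs $1,\dots,4$ are a right-handed electron, a positron, a transverse boson $V=\gamma,Z$, and $H$. We set $(s,t,u)=(r_{12},r_{13},r_{14})$, $n_3=p_4$ and $n_4=p_3$. Light Yukawa couplings are neglected, and the photon mass is kept only inside logarithms.

We use $T^\gamma=eQ$ and $T^Z=(g/c_{\rm w})(I_3-s_{\rm w}^2Q)$. The eigenvalues of $T^V$ on $e_R$, $\phi^0$, $\phi^+$, $W^+$, $t_L$ and $t_R$ are denoted by $V_e$, $V_0$, $V_+$, $V_W$, $V_L$ and $V_R$. The value of $V_e$ for $V=Z$ is $Z_e$. With $j^\mu=\bar v_2\gamma^\mu u_1$, define

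$$\mathcal J=-g'^2\,\frac{j\cdot\varepsilon}{s},\qquad \mathcal T_i=j\cdot\varepsilon-\frac{(j\cdot p_3)(\varepsilon\cdot p_i)}{p_i\cdot p_3},$$

$$\Theta=\frac{3m_t^2}{v}\Big(\frac{V_L}6+\frac{2V_R}3\Big)\mathcal J,\qquad (\Omega_1,\Omega_2)=\frac{2M_Z^2}{v}V_eZ_e^2\Big(\frac{\mathcal T_1}{u},\frac{\mathcal T_2}{t}\Big).$$

**1. Born matrix elements.** Let $\hat Y=Y/2$. The exchange of a $B$ boson gives $\mathcal M_0(A^a,\phi_i)=2\mathcal J\,\mathbf v\cdot\hat YT^ae_i$. In particular,

$$\mathcal M_0=vV_0\,\mathcal J,$$

which vanishes for the photon.

For the neutral Goldstone state $\chi=F^Z/M_Z$, only the $N$ term of (2.4) contributes. It gives $\mathcal M_0(V,\chi)=2iM_ZV_eZ_e\mathcal T_1/u$ for $n_4=p_1$, and $-2iM_ZV_eZ_e\mathcal T_2/t$ for $n_4=p_2$.

The massless $B$-exchange amplitude for $A^a(q)\,\phi_j(p)\,\phi_k(p')$ is

$$-\frac{2g'^2}{s}(\hat YT^a)_{jk}\Big[j\cdot\varepsilon+\frac{\varepsilon\cdot p\;j\cdot p'}{p\cdot q}+\frac{\varepsilon\cdot p'\;j\cdot p}{p'\cdot q}\Big].$$

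Its finite part for legs 3 and 4 is $R=2\mathcal J(\hat YT^a)_{jk}$. For these legs, the diagrams with $A^a$ attached to the electron line vanish when contracted with $K$.

**2. Soft-collinear corrections.** Equations (3.2) and (3.4) give the following terms of $16\pi^2\delta\mathcal M$.

| Pair | Soft particle | Contribution |
|---|---|---|
| 1, 2 | $\gamma,Z$ | $-[e^2\ell_\gamma(s)+Z_e^2\ell_Z(s)]\,\mathcal M_0$ |
| 3, 4 | $W$ | $(2M_W^2/v)\,V_W\mathcal J\,\ell_W(s)$ |
| 3, 4 | top | $-\Theta\,\ell_{\rm top}(s)$ |
| 1, 4 and 2, 4 | $Z$ | $\Omega_1\ell_Z(u)+\Omega_2\ell_Z(t)$ |

The pairs (1, 3) and (2, 3) lead, through (3.3), only to the amplitude for $e^+e^-\to HH$, which vanishes.

**3. Collinear convolutions.** The integrands $\frac12\sum KR$ are as follows.

| Splitting | Integrand |
|---|---|
| $e_i\to\chi\,e$, $\ i=1,2$ | $2\Omega_i/x$ |
| $V\to A\phi$ | $-2\mathcal C_\phi\mathcal M_0-4M_W^2V_W\mathcal J/(v\bar x)$ |
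| $V\to t\bar t$ | $3(m_t^2/v^2)\mathcal M_0-\Theta/(x\bar x)$ |
| $H\to\phi\phi$ | $(\mathcal J/v)\big[(2M_W^2V_++M_Z^2V_0)\big(\frac1{x\bar x}-1\big)-M_H^2(V_++2V_0)\big]$ |
| $H\to ZZ$ | $(\Omega_1+\Omega_2)\big(\frac1{x\bar x}-2\big)$ |
| $H\to t\bar t$ | $-\Theta\big(\frac1{x\bar x}-4\big)$ |

In the $H\to ZZ$ entry, $K=2M_Z^2\,\varepsilon_1^*\cdot\varepsilon_2^*/v$, and $R$ is the amplitude with three vector bosons on the electron line. The top entries are traces around the top triangle. The operation $\int_+$ keeps the $x$-independent term of each entry.

**4. Collinear factors and parameter renormalization.** The factor $\delta^{\rm C}$ of leg 3 cancels the running of the couplings in $T^V$. The electrons, the factor $g'^2$ in $\mathcal J$, the Higgs leg and $v$ give

$$\Big(\sum_k\delta^{\rm C}_k+\mathcal D\Big)\mathcal M_0=\Big(3g'^2+\frac{41}{6}g'^2+4\mathcal C_\phi-\frac{6m_t^2}{v^2}\Big)\mathcal M_0,\qquad \mathcal C_\phi=\frac{3g^2+g'^2}{4}.$$

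**5. Complete result.** The sum is

$$\begin{aligned}
16\pi^2\delta\mathcal M={}&\mathcal M_0\Big[-e^2\ell_\gamma(s)-Z_e^2\ell_Z(s)+\Big(\frac{59}{6}g'^2+2\mathcal C_\phi-\frac{3m_t^2}{v^2}\Big)L\Big]\\
&+\frac{\mathcal J}{v}\Big\{2M_W^2V_W\,\ell_W(s)-\big[V_+(M_H^2+2M_W^2)+V_0(2M_H^2+M_Z^2)\big]L\Big\}\\
&-\Theta\,[\ell_{\rm top}(s)-4L]+\Omega_1[\ell_Z(u)-2L]+\Omega_2[\ell_Z(t)-2L].
\end{aligned} \tag{7.1}$$

The leading-power formula cannot produce, for example, the terms $m_t^2\ell_{\rm top}$ and $M_H^2L$.

**6. Comparison with exact results.** For $V=\gamma$, the terms of (7.1) without $\Omega_i$ reduce to

$$e\,g\,M_W\,\mathcal J\Big\{\ell_W(s)-\Big(1+\frac{M_H^2}{2M_W^2}\Big)L-\frac{5m_t^2}{6M_W^2}\big[\ell_{\rm top}(s)-4L\big]\Big\}. \tag{7.2}$$

For right-handed electrons, the exact $s$-channel form factors of [16, Eqs. (2.13)–(2.17)] enter at high energy in the combination

$$\Big[4C_0+\Big(4+\frac{2M_H^2}{M_W^2}\Big)C_2\Big]_W-\frac{10\,m_t^2}{3M_W^2}\big[C_0+4C_2\big]_{\rm top},\qquad C_2=C_{12}+C_{23}.$$

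With $sC_0\to\ell/2$ and $sC_2\to-L/2$, this combination times $s/2$ is the curly bracket of (7.2).

The $Z$-box function of [17, Eq. (B2)] tends to $[\ell_Z(u)-2L]/(2tu)$. It reproduces the $\Omega_i$ terms, including their size and their sign relative to (7.2).

Theorem 1 can be tested beyond $O(M)$ on the top loop. On (2.7) one has $q_T^2=m_t^2$, and for transverse $j$ the trace averages to

$$4m_t\big\langle\tfrac12(s-M_H^2)\,j\cdot\varepsilon+4(j\cdot q_T)(\varepsilon\cdot q_T)\big\rangle=2m_t\,(s-M_H^2+4m_t^2)\,j\cdot\varepsilon .$$

Since $\Lambda_{34}=s-M_H^2$, the double logarithm of the vertex carries the factor $1+4m_t^2/(s-M_H^2)$. This agrees with the exact coefficient of $C_0$ that follows from [17, Eq. (A6)].

The $Z_TH$ case of (7.1) has not been compared with a complete one-loop calculation.

## Appendix: Logarithms of one-loop integrals

We use two published results, both for generic kinematics.

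*Reduction* [14]. The four-dimensional integrand is a linear combination of scalar boxes, scalar triangles, terms with at most two denominators, and spurious terms. The coefficients are meromorphic in $M^2$. The spurious terms integrate to zero and are of two kinds:

- boxes whose numerator is odd under reflection in the hyperplane of their external momenta;
- triangles whose numerator has zero azimuthal average.

The $(D-4)$-dimensional part of the integrand adds only rational terms.

*Scalar integrals* [18]. One has $C_0=P_3/\sqrt\lambda$ and $D_0=P_4/\sqrt{\det Y}$. Here $\lambda$ is the Källén function of the external invariants. For denominators $(q+r_j)^2-m_j^2$, the matrix $Y$ is $Y_{ij}=m_i^2+m_j^2-(r_i-r_j)^2$. The $P_j$ are sums, with constant coefficients, of dilogarithms and of products of two logarithms, where $i\pi$ counts as a logarithm. Their arguments are rational in the mass ratios, in $M^2$, in the invariants, and in the square roots of Källén functions and of $\det Y$.

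**Proof of (a).** Each of these square roots is an integer power of $M^2$ times an analytic function of $M^2$. The arguments are therefore meromorphic at $M^2=0$. The expansions of ${\rm Li}_2$ at $0$, $1$ and $\infty$ then show that

$$P_j=c\,L^2+(\text{analytic in }M^2)\,L+(\text{analytic in }M^2), \tag{A.1}$$

with a *constant* $c$. One- and two-point tensor integrals have expansions in $M^2$ that are at most linear in $L$. Negative powers of $M^2$ cancel in $I$, because its mass singularities are at most logarithmic [19].

**Proof of (b).** Mass singularities come only from soft lines and from the splittings of external legs [19]. For each soft line, subtract $\rho_\sigma(0)$ times the integrand of the corresponding scalar triangle. At leading power this triangle is $\ell_\sigma(r_{kl})/(2r_{kl})$, plus $1/r_{kl}$ times a function of mass ratios [20].

The remainder has no soft singularity. By [1, Sect. 4.1], each splitting then contributes $L$ times the $x$ integral of the remainder at $q=xp_k$, with the two collinear denominators removed. At this point the third denominator of a subtracted triangle is $xr_{kl}$ or $\bar xr_{kl}$. The subtractions thus remove exactly the endpoint poles of $\rho_k$, which gives $\int_+\rho_k$. The error estimate follows from (a).

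**Proof of (c).** Both sides are linear in the integrand, so it suffices to treat each term of the reduction. Both sides vanish for terms with at most two denominators. They also vanish for spurious terms, because the circle (2.7) is invariant under the relevant reflection or rotation.

For a scalar triangle, both sides are constants divided by $\sqrt\lambda$. This follows from (A.1) and from $\lambda=\Lambda_{kl}^2$ when there is a soft line.

For a scalar box, take a soft line and put the origin of $q$ at the centre of its circle. Then $r_0,r_1,r_2$ lie in the plane of $p_k$ and $p_l$. On the circle, the fourth denominator is $a+b\cos\varphi$ with $b^2=4q_T^2r_{3T}^2$, so

$$\langle\rho_\sigma\rangle=\pm(a^2-b^2)^{-1/2}.$$

In the same frame, $Y_{ij}=2r_i\cdot r_j+2q_T^2-a(\delta_{i3}+\delta_{j3})$. Eliminating the components in the plane by row and column operations gives

$$\det Y=-\Lambda_{kl}^2\det\begin{pmatrix}2q_T^2&-a\\-a&2r_{3T}^2\end{pmatrix}=\Lambda_{kl}^2\,(a^2-b^2).$$

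Both sides of (c) are therefore constants divided by $\sqrt{\det Y}$.

For generic kinematics, $\lambda$ and $\det Y$ do not vanish at $M=0$. By (b), the two sides agree there. Hence the constants are equal, and the two sides agree to all orders. ∎
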